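\documentclass[leqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\P{\mathbb P}
\def\VV{\mathbb V}\def\WW{\mathbb W}\def\HH{\mathbb H}\def\GG{\mathbb G}
\def\cA{\mathcal A}\def\cM{\mathcal M}\def\OO{\mathcal O}
\DeclareMathOperator{\IH}{IH}\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Recognizing moduli spaces of sheaves among abelian fibrations}
\author{Claude}
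\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which abelian fibrations over projective space acquire new sections over a very general line. We assume that the monodromy is big, and that the fibration varies in enough directions compared with the rank of one local monodromy; eleven directions suffice for a nodal degeneration. Such a fibration is then a factor either of a moduli space of one-dimensional sheaves on a surface, or of a Prym fibration attached to a one-parameter family of quadrics. No symplectic form is needed, and surfaces of all Kodaira dimensions occur.

Under the same assumptions, we give three applications:

1. For nodal fibrations whose discriminant has only double points in codimension two, the fibers are Jacobians or Prym varieties, up to isogeny and an isotrivial factor.

2. Abelian fibrations of minimal height are of one of the two types above.

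3. So are the abelian fibrations of Calabi--Yau manifolds over $\P^m$ with fibers of dimension greater than $m$ and local sections in codimension one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

In this paper, we show that the abelian fibrations defined by moduli spaces of sheaves on surfaces can be recognized by counting sections over a line. In the range where our criterion applies, it has exactly one further family of solutions, which we describe.

The criterion does not involve a symplectic form. It therefore gives a structure theorem for Calabi--Yau manifolds with large abelian fibers, parallel to the one that is emerging for Hyperk\"ahler manifolds.

\subsection*{Moduli spaces as abelian fibrations}
Let $S$ be a smooth projective surface, and let $B\cong\P^m$ be a base point free linear system on $S$ that is not composed with a pencil. The moduli space of stable sheaves supported on the members of $B$ is fibered over $B$ in Jacobians. For a complete linear system on a K3 surface, this is the Lagrangian fibration of Mukai and Beauville \cite{Muk,Bea}. Bayer and Macr\`i \cite{BM} used wall-crossing to find fibrations of this kind on birational models of Hilbert schemes, and so proved new cases of the conjecture on the existence of Lagrangian fibrations.

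Since every nontrivial nef isotropic line bundle on a Hyperk\"ahler manifold is now known to define a Lagrangian fibration \cite{EM,OA}, the main problem has become the converse one:
\begin{description}
\item[Question 1] Which abelian fibrations over $\P^m$ come from sheaves on a surface?
\end{description}
For Lagrangian fibrations with $m\ge10$ and large second Betti number, Fu, Wang and Zheng \cite{FWZ} have recently reconstructed the surface. We consider arbitrary abelian fibrations.

\subsection*{Sections over lines}
Let $B=\P^m$, and let $A$ be an abelian variety of dimension $g\ge2$ over $\C(B)$, with no constant part. We say that $A$ \emph{jumps on lines} if
\[
\rk A(\C(\ell))>\rk A(\C(B))\qquad\text{for a very general line }\ell\subset B.
\]
This is an exceptional phenomenon: by Graber and Starr \cite{GS}, all sections over a very general conic extend to $B$. The Jacobian of a linear system does jump, because of the base points of a pencil; see \cite{KS}.
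\begin{description}
\item[Question 2] Is this the only reason for a jump?
\end{description}

\subsection*{The main result}
Let $\Delta\subset B$ be the divisor of bad reduction. Then $A$ extends to an abelian scheme $\cA$ over $U=B\setminus\Delta$. We write $\VV$ for the variation of Hodge structure with fibers $H^1(A_b,\Q)$.

\begin{Def}
\begin{enumerate}
\item $A$ has \emph{big monodromy} if the monodromy group of $\VV$ is Zariski dense in $\Sp_{2g}$.
\item $A$ \emph{varies in $n$ directions} if its period map has generic rank at least $n$, or if $m\ge n$ and $\cA$ is not uniruled.
\item $\mu(A)$ is the minimum of $\rk(\gamma-1)$, where $\gamma$ runs over the local monodromies of $\VV$ along those components of $\Delta$ that are not hyperplanes. If there are none, $\mu(A)=\infty$.
\end{enumerate}
\end{Def}

Thus $\mu(A)=1$ means that $A$ has a nodal degeneration, that is, semistable reduction of toric rank one, along at least one non-linear hypersurface.

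\begin{Thm}\label{thm:main}
There are integers $n(\mu)$, with $n(1)=11$ and $n(\mu)=O(\mu^2)$, for which the following holds. Assume that $A$ has big monodromy, that $\mu(A)<\infty$, and that $A$ varies in $n(\mu(A))$ directions. Then $A$ jumps on lines if and only if it is of one of the following types.
\begin{enumerate}
\item[(S)] There are a smooth projective surface $S$ and a morphism $\nu\colon S\to B^\vee$ with two-dimensional image, such that $A$ is an isogeny factor of the Jacobian of the generic hyperplane section $\Gamma$ of $S$.
\item[(Q)] There are a smooth projective curve $S$ and a quadratic form $Q\in\C(S)[b_0,\dots,b_m]$, such that $A$ is an isogeny factor of the Prym variety of the double cover $\Gamma\to S_{\C(B)}$ given by $y^2=Q(b)/b_0^2$.
\end{enumerate}
\end{Thm}

Type (Q) is not contained in type (S), so the answer to Question 2 is negative; see Example \ref{ex:Q}. Cubic fourfolds show that $n(1)$ cannot be lowered below $6$; see Example \ref{ex:cubic}. For $\mu(A)>1$ the proof uses the classification of finite simple groups. For $\mu(A)=1$ it does not.

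We call $A$ \emph{ordinary} if its degeneration along every component of $\Delta$ is nodal, and a general plane section of $\Delta$ has only double points. In this case we can say which factor of the Jacobian occurs.

\begin{Thm}\label{thm:ordinary}
Assume that $A$ is ordinary, has big monodromy, varies in $11$ directions, and jumps on lines. Then $A$ is of type \textup{(S)} or \textup{(Q)}. Moreover, $\Gamma$ can be chosen so that either its Jacobian, or the Prym variety of an involution of $\Gamma$, is isogenous to the product of $A$ and an isotrivial abelian variety.
\end{Thm}

\subsection*{Calabi--Yau manifolds}
Moduli spaces of one-dimensional sheaves on Enriques surfaces give manifolds of dimension $2m+1$ with trivial canonical bundle that are fibered in abelian varieties over $\P^m$ \cite{Sac}. These fibrations are the odd-dimensional counterparts of Lagrangian fibrations. We prove that all fibrations with these numerical invariants, subject to our standing assumptions, have a similar origin.

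\begin{Thm}\label{thm:CY}
Let $X$ be a smooth projective variety with trivial canonical bundle. Let $f\colon X\to\P^m$ be a surjective morphism whose general fiber is an abelian variety of dimension $g>m$. Assume that for every prime divisor $D\subset\P^m$, some reduced component of $f^*D$ dominates $D$. Let $A$ be the Albanese variety of the generic fiber.

If $A$ has big monodromy, $\mu(A)<\infty$ and $m\ge n(\mu(A))$, then $g=m+1$, and $A$ is of type \textup{(S)} or \textup{(Q)}.
\end{Thm}

The equality $g=m+1$ is a degree count; the content of the theorem is the second assertion. We deduce it from a statement about all abelian fibrations of minimal height, Corollary \ref{cor:height}.

\subsection*{Some relations to existing work}
\subsubsection*{Lagrangian fibrations}
The closest earlier work is \cite{FWZ}, where it is proved that Hyperk\"ahler manifolds of dimension at least $20$ have $b_2\le23$. Several of our tools appear there in the Lagrangian case: the local system of sections over lines, its irreducibility, the evaluation maps on the space of lines through a point, the computation of $\IH^1$ and $\IH^3$ by a blow-up, and the use of cup products to find an evaluation map whose image is a curve. Sawon \cite{Saw} had earlier reconstructed K3 surfaces from Lagrangian fibrations by Jacobians.

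The symplectic form plays three roles in \cite{FWZ}. It shows that the evaluation maps are morphisms. It restricts the singular fibers, which leads to a root system. Finally, it identifies the evaluation maps with conormal varieties, which is the starting point for the construction of the surface. We replace the first step by the Lang--N\'eron theorem. We replace the second by a positivity argument in all odd degrees (Proposition \ref{prop:positivity}), which needs no root system. We replace the third by adjunction theory (Proposition \ref{prop:adjunction}), and this is where type (Q) appears.

\subsubsection*{Finite monodromy}
The relation between finite monodromy in a pencil and root systems goes back to Deligne \cite[4.4]{WeilII}. Finite linear groups containing an element with large fixed space were studied by Guralnick and Saxl \cite{GuS}. Proposition \ref{prop:groups} is a variant of their results, proved by the standard reductions.

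\subsubsection*{Varieties with many lines}
The alternative between (S) and (Q) is modeled on Segre's classification of varieties with many lines, see \cite{Rog}. In our situation the relevant line bundle is not big, and the positive genus of the fibers takes the place of a projective embedding.

\subsection*{Open questions}
Our results fall short of a complete answer to Question 1 in three ways. They describe $A$ only up to isogeny, so Theorem \ref{thm:CY} is not a classification of deformation types. They do not cover the case where $\mu(A)$ is infinite or large compared to the variation; we know of no exception in that range. Finally, they leave open the fibrations of small variation, among them those of O'Grady's manifolds. In particular, we do not settle the classification of Hyperk\"ahler manifolds.

\subsection*{Outline of the paper}
Section \ref{sec:review} reviews the cohomology of $\VV$ along lines, and attaches a finite linear group to a jump. In Section \ref{sec:positivity} we show that if this group is close to a permutation group, then some section sweeps out a family of curves. Section \ref{sec:groups} verifies this condition on the group. In Section \ref{sec:reconstruction} we classify the resulting families of curves, and prove Theorems \ref{thm:main} and \ref{thm:ordinary}. Section \ref{sec:CY} contains the proof of Theorem \ref{thm:CY} and the examples.

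\subsection*{Notation and Convention}
All varieties are complex. Intersection complexes are not shifted: $\IC(\VV)$ restricts to $\VV$ in degree $0$. Open embeddings are denoted by $j$. We use the decomposition theorem and the Lefschetz theorems for intersection cohomology, together with their compatibility with Hodge structures \cite{Sai}. We denote by $\GG$ the Grassmannian of lines in $B$.

\section{Review: Cohomology and sections along lines}\label{sec:review}

In this section we translate the existence of a jump into a statement about monodromy. For Lagrangian fibrations, compare \cite[Section 2]{FWZ}.

From now on, $A$ has big monodromy and varies in $k+1\ge3$ directions. We fix a very general linear subspace $B'\subset B$ of dimension $k+1$, and then a very general point $b\in B'$. We set $V=H^1(A_b,\Q)$.

By Zariski's theorem, $\VV$ has the same monodromy group on $B'$ as on $B$. The Hodge classes of a polarizable integral variation at a very general point are fixed by a subgroup of finite index of the monodromy group \cite[Lemma 4]{And}, and such a subgroup is still Zariski dense in $\Sp(V)$. We apply this to countably many variations on $B'$, and obtain:
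\begin{equation}\label{eq:generic}
\parbox{0.86\textwidth}{Every morphism of Hodge structures from a tensor power of $V$ to a Tate twist of $V$, or of $\IH^i(B',\VV)$, is $\Sp(V)$-equivariant. Here $\Sp(V)$ acts trivially on $\IH^i(B',\VV)$.}
\end{equation}
In particular, the Hodge structure $V$ has only scalar endomorphisms, and $A_b$ is simple.

\begin{Lem}\label{lem:nofixed}
For \emph{every} line $\ell$ with $b\in\ell\subset B'$, the local system $\VV|_{\ell\cap U}$ has no invariants and no coinvariants, and the group $\cA(\ell\cap U)$ is finitely generated.
\end{Lem}

\begin{proof}
By \cite[4.1, 4.2]{HodgeII}, the local system is semisimple, and its invariants form a constant sub-variation. Since $V$ is simple, nonzero invariants would force $\cA$ to be constant along $\ell\cap U$. This is impossible if the period map of $B'$ is an immersion at $b$. It is also impossible if $\cA$ is not uniruled, since every point of the very general fiber $A_b$ would lie on a rational curve. The last claim is now the Lang--N\'eron theorem.
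\end{proof}

\subsection*{The Radon transform}
Over the open subset of $\GG$ of lines transverse to $\Delta$, the groups $H^1(\ell,j_*\VV)(1)$ form a polarizable variation of Hodge structure $\HH$ of weight $0$. We write
\[
\HH=\HH^{\mathrm{inv}}\oplus\WW,
\]
where $\HH^{\mathrm{inv}}$ is constant and $\WW$ has no invariants. Let $\Pi\subset B'$ be a general plane through $b$, and let $P$ be the pencil of lines in $\Pi$ through $b$.

\begin{Prop}\label{prop:Radon}
\begin{enumerate}
\item The restriction $\WW|_P$ is either zero, or nontrivial and absolutely irreducible.
\item If $\mu(A)<\infty$, its monodromy group contains an element $s$ with $\rk(s-1)=\mu(A)$. In particular, $\WW\ne0$.
\item If $A$ is ordinary, its monodromy group is generated by elements $s$ with $\rk(s-1)\le1$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) By Brylinski \cite[Section 5]{Bry}, the Radon transform induces an equivalence between the categories of perverse sheaves on $\Pi$ and on $\Pi^\vee$, both taken modulo constant sheaves. The intersection complex of $\VV_\C$ on $\Pi$ is simple. Hence $\HH_\C|_{\Pi^\vee}$ has at most one nontrivial irreducible constituent.

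The incidence variety in $\Pi\times\Pi^\vee$ is a $\P^1$-bundle over $\Pi$. By the global invariant cycle theorem, the invariants of $\HH|_{\Pi^\vee}$ therefore come from $\IH^1(\Pi,\VV)$. This group equals $\IH^1(B,\VV)$ by the weak Lefschetz theorem, so these invariants lie in $\HH^{\mathrm{inv}}$. This proves the claim on $\Pi^\vee$. It passes to the general line $P\subset\Pi^\vee$ by Zariski's theorem.

(b) Let $q\colon\widetilde\Pi\to P$ be the projection from the blow-up of $\Pi$ at $b$. The complex $\IC=\IC_\Pi(\VV)$ has the cohomology sheaf $j_*\VV$ in degree $0$, and a sheaf with finite support in degree $1$. By Lemma \ref{lem:nofixed}, $H^*(\ell_0,\IC)$ is concentrated in degree $1$ for every $\ell_0\in P$. A punctual summand of $Rq_*\IC$ in degree $1$ would be Verdier dual to one in degree $3$, so there is none. The decomposition theorem then gives $R^1q_*\IC=j_*(\HH|_P)$. Thus the local monodromy $s$ at $\ell_0$ satisfies
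\begin{equation}\label{eq:drop}
\rk(s-1)=\chi(\ell_0,\IC)-\chi(\ell,\IC),
\end{equation}
where $\ell\in P$ is general. If $\chi_x$ denotes the Euler characteristic of the stalk of $\IC$ at $x$, then
\[
\chi(\ell_0,\IC)=4g-\sum_{x\in\ell_0\cap\Delta}(2g-\chi_x).
\]
At a smooth point of $\Delta$ with local monodromy $\gamma$ we have $2g-\chi_x=\rk(\gamma-1)$.

Choose a non-linear component of $\Delta$ with $\rk(\gamma-1)=\mu(A)$. By biduality, $P$ contains a line that is simply tangent to it, and otherwise transverse to $\Delta$. For this line, \eqref{eq:drop} equals $\mu(A)$.

(c) The monodromy group is generated by the local monodromies. A line in $P$ that is not transverse to $\Delta$ has exactly one point $x$ of intersection multiplicity $2$, and is transverse elsewhere. Since $\chi_x\le2g-1$, the right side of \eqref{eq:drop} is at most $1$.
\end{proof}

\subsection*{Mordell--Weil groups}
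Let $\cM$ be the Mordell--Weil group of $A$ over the geometric generic line. It is finitely generated, and it is isomorphic to $A(\C(\ell))$ for very general $\ell$. The absolute Galois group of $\C(\GG)$ acts on $\cM$ through a finite quotient. Hence $\cM_\Q$ is a local system with finite monodromy on an open subset of $\GG$. By the theorem on normal functions \cite{Zuc}, the cycle class embeds $\cM_\Q$ into $\HH$, and at a very general $\ell$ its image is the space of Hodge classes.

\begin{Prop}\label{prop:jump}
$A$ jumps on lines if and only if $0\ne\WW\subset\cM_\Q$.
\end{Prop}

\begin{proof}
A Galois invariant element of $\cM$ is a rational section of $\cA$ over the universal line, which is a $\P^{m-1}$-bundle over $B$. It is constant on the fibers of this bundle, so it comes from $A(\C(B))$. Hence $A$ jumps if and only if $\cM_\Q$ is not constant. By Proposition \ref{prop:Radon}, this means that $0\neq\WW\subset\cM_\Q$.
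\end{proof}

\section{Positivity}\label{sec:positivity}

In this section we assume that $A$ jumps on lines. Our goal is to find a section whose values at $b$ lie on a curve.

\subsection*{Evaluation maps}
Let $\Lambda\cong\P^k$ be the space of lines in $B'$ through $b$. Let $W$ be a fiber of $\WW$, and let $G\subset\GL(W)$ be the monodromy group of $\WW|_\Lambda$. By Propositions \ref{prop:Radon} and \ref{prop:jump}, $G$ is finite, nontrivial and absolutely irreducible. Let $T\to\Lambda$ be the associated normal Galois cover, and let $h\in H^2(T)$ be the pull-back of the hyperplane class. Note that $h$ is ample.

Choose a torsion-free Galois-stable subgroup $W_\Z\subset\cM$ with $W_\Z\otimes\Q=W$. Evaluating $\lambda\in W_\Z$ at $b$ gives a rational map $\iota_\lambda\colon T\dashrightarrow A_b$, which is additive in $\lambda$.

\begin{Lem}\label{lem:morphism}
Each $\iota_\lambda$ is a morphism. The $G$-equivariant map
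\[
V\otimes W\to H^1(T)\subset\IH^1(T),\qquad v\otimes\lambda\mapsto v_\lambda:=\iota_\lambda^*v,
\]
is injective.
\end{Lem}

\begin{proof}
Let $(t,a)$ be a point in the closure of the graph of $\iota_\lambda$, and let $\ell_t$ be the line corresponding to $t$. Approach $(t,a)$ along a smooth curve whose general point lies over the locus where the section $\lambda$ is defined. Pull back the universal line to this curve, and remove the preimage of $\Delta$. On the resulting smooth surface, $\lambda$ is a rational section of an abelian scheme, so it is regular \cite[8.4, Corollary 6]{BLR}. Hence $a$ is the value at $b$ of an element of $\cA(\ell_t\cap U)$.

By Lemma \ref{lem:nofixed} there are only countably many such values. So the closure of the graph is finite and birational over $T$. Since $T$ is normal, $\iota_\lambda$ is a morphism.

The kernel of the displayed map is a $G$-stable Hodge substructure, so it is $0$ or $V\otimes W$. In the second case all $\iota_\lambda$ are constant. Then for every $s\in G$, the section $s\lambda-\lambda$ vanishes at a very general point of a very general line. This gives $s\lambda=\lambda$, contradicting $G\ne1$.
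\end{proof}

We extend the notation $v_\lambda$ bilinearly to $V_\C\times W_\C$. Products of such classes are formed in $H^*(T)$, and all identities between them are understood in the $H^*(T)$-module $\IH^*(T)$. For $u\in V^{1,0}$, we also regard $u_\lambda$ as a holomorphic one-form on a resolution $\widetilde T$ of $T$.

\subsection*{Cup products}
Given $\varphi\in\Hom_G(W_\C,W_\C^{\otimes(2l+1)})$, write $\varphi(\lambda)=\sum\lambda_0\otimes\dots\otimes\lambda_{2l}$, and put
\[
\langle\varphi(\lambda);v^0,\dots,v^{2l}\rangle=\sum v^0_{\lambda_0}\cdots v^{2l}_{\lambda_{2l}}\in\IH^{2l+1}(T,\C).
\]
In what follows, $u,z\in V^{1,0}$ are orthonormal for the Hodge metric unless stated otherwise. Such pairs exist because $g\ge2$. For $l=1$, compare the next statement with \cite[Section 3.2]{FWZ}.

\begin{Prop}\label{prop:cup}
Let $0\le l\le k-1$. For each $\varphi$ there is a constant $c(\varphi)$, independent of $u$, $z$ and $\lambda$, such that
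\[
\langle\varphi(\lambda);z,u,\bar u,\dots,u,\bar u\rangle=c(\varphi)\,z_\lambda\,h^l.
\]
\end{Prop}

\begin{proof}
By linearity we may assume that $\varphi$ is defined over $\Q$. Since $W$ is self-dual,
\[
R:=\Hom_G(W,\IH^{2l+1}(T))\cong\IH^{2l+1}(\Lambda,\WW).
\]
The blow-up $\widetilde B'$ of $B'$ at $b$ is a $\P^1$-bundle over $\Lambda$. By the decomposition theorem for this bundle, $R$ is a Hodge substructure of
\begin{equation}\label{eq:blowup}
\IH^{2l+2}(\widetilde B',\VV)(1)=\IH^{2l+2}(B',\VV)(1)\oplus V(-l).
\end{equation}
We have two morphisms of Hodge structures to $R$. The first is $V^{\otimes(2l+1)}\to R$, given by $\varphi$ and the cup product. The second is $V(-l)\to R$, given by $v\mapsto(\lambda\mapsto v_\lambda h^l)$. It is injective by Lemma \ref{lem:morphism} and the hard Lefschetz theorem.

The element $-1\in\Sp(V)$ acts by $-1$ on both sources. By \eqref{eq:generic}, both morphisms therefore take values in the summand $V(-l)$ of \eqref{eq:blowup}. So the first factors through the second, by a morphism $F\colon V^{\otimes(2l+1)}\to V(-l)$.

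By \eqref{eq:generic} again, $F$ is $\Sp(V)$-equivariant. It is thus a linear combination of maps that contract $l$ pairs of factors with the symplectic form. Since $z$ pairs to zero with $u$ and $\bar u$, only the contractions that leave $z$ untouched contribute. Their values depend only on the norm of $u$.
\end{proof}

\subsection*{Frames}
We can exploit Proposition \ref{prop:cup} when $W_\C$ is built from small pieces in one of two ways.

\begin{Def}
A \emph{frame of width $e$} for $W_\C$ consists of a subgroup $G_1\subset G$, a unitary representation $M$ of $G_1$ of dimension $e$, and an isomorphism of $W_\C$ with one of the following:
\begin{itemize}
\item $\Ind_{G_1}^GM$ (\emph{first kind});
\item $\Ind_{G_1}^G(N\otimes M)$, where $G_1$ acts on a finite set $I$, and $N\subset\C^I$ is the subspace of vectors with sum zero (\emph{second kind}).
\end{itemize}
\end{Def}

Given a frame, let $\widetilde W$ be $\Ind_{G_1}^GM$ or $\Ind_{G_1}^G(\C^I\otimes M)$, respectively. It is an orthogonal direct sum of subspaces $M_\sigma$ of dimension $e$, which are permuted by $G$. Let $p\colon\widetilde W\to W_\C$ be the orthogonal projection. For $\xi\in\widetilde W$ we write $v_\xi:=v_{p(\xi)}$. We define
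\[
\eta_\sigma(u)=\sqrt{-1}\,\sum_{a=1}^e u_{\xi_a}\overline{u_{\xi_a}}\in H^2(T,\mathbb R),
\]
where $\xi_1,\dots,\xi_e$ is any unitary basis of $M_\sigma$. On $\widetilde T$, this class is represented by a semipositive $(1,1)$-form. Since each summand has square zero, we have
\begin{equation}\label{eq:nilp}
\eta_\sigma(u)^{e+1}=0.
\end{equation}

\begin{Prop}\label{prop:positivity}
Assume that $W_\C$ has a frame of the first kind with $e\le k-2$, or of the second kind with $e\le k-3$. Then for all $\sigma$ and all orthonormal $u,z$,
\[
\int_T\eta_\sigma(u)\,\eta_\sigma(z)\,h^{k-2}=0.
\]
Consequently, $u_\xi\wedge z_\xi=0$ on $\widetilde T$ for all $\xi\in M_\sigma$ and for arbitrary $u,z\in V^{1,0}$.
\end{Prop}

\begin{proof}
Write $\eta_\sigma=\eta_\sigma(u)$. Define a linear map $\Psi\colon\widetilde W\to\IH^3(T,\C)$ by $\Psi(\xi)=z_\xi\,\eta_\sigma$ for $\xi\in M_\sigma$. It comes from a $G$-equivariant map $\widetilde W\to W_\C^{\otimes3}$. By Proposition \ref{prop:cup} there is a constant $\alpha$, independent of $u$ and $z$, with
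\begin{equation}\label{eq:alpha}
\Psi(\lambda)=\alpha\,z_\lambda h\qquad\text{for }\lambda\in W_\C.
\end{equation}

The sum of $\sqrt{-1}\,\Psi(\xi)\overline{z_\xi}$ over a unitary basis of $\widetilde W$ does not depend on the basis. We compute it once in a basis adapted to the $M_\sigma$, and once in a basis adapted to $W_\C\oplus W_\C^\perp$. This gives
\[
\sum_\sigma\int_T\eta_\sigma(u)\,\eta_\sigma(z)\,h^{k-2}=\alpha\sum_\lambda\int_T\sqrt{-1}\,z_\lambda\overline{z_\lambda}\,h^{k-1},
\]
where $\lambda$ runs over a unitary basis of $W_\C$. The integrals on the left are nonnegative, and those on the right are positive. Thus $\alpha\ge0$, and we have to show that $\alpha=0$. Assume $\alpha>0$.

For a frame of the first kind, \eqref{eq:alpha} says that $z_\xi\eta_\sigma=\alpha z_\xi h$ for $\xi\in M_\sigma$. By \eqref{eq:nilp} we get $z_\xi h^{e+1}=0$. Since $e+2\le k$, this contradicts the hard Lefschetz theorem.

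Now consider a frame of the second kind. Fix $0\ne w\in M$. For $i\in I$, let $\xi_i=\epsilon_i\otimes w$, where $\epsilon_i\in\C^I$ is the standard basis vector, and let $\eta_i$ be the class attached to $\epsilon_i\otimes M$. The vector $\xi_i-p(\xi_i)$ is the average of all the $\xi_{i'}$. So \eqref{eq:alpha} gives
\begin{equation}\label{eq:Y}
z_{\xi_i}(\eta_i-\alpha h)=Y,\qquad\text{where }Y:=\frac1{|I|}\sum_{i'\in I}z_{\xi_{i'}}\eta_{i'}.
\end{equation}

We claim that $Y=0$. For $0\le l\le e$, put $\pi_l=\sum_{i\in I}\eta_i^l$. The assignment $\lambda\mapsto z_\lambda\pi_l$ on $N\otimes M$ comes from a $G_1$-equivariant map $N\otimes M\to W_\C^{\otimes(2l+1)}$, which extends to $W_\C$ by Frobenius reciprocity. By Proposition \ref{prop:cup},
\[
z_\lambda\pi_l=c_l\,z_\lambda h^l\qquad\text{for }\lambda\in N\otimes M.
\]
Integrating against $\sqrt{-1}\,\overline{z_\lambda}\,h^{k-l-1}$ shows that $c_l\ge0$. Clearly $c_0=|I|$. The definition of $Y$ now gives $\pi_lY=c_lh^lY$.

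Multiply \eqref{eq:Y} by $\sum_{l=0}^e\eta_i^l(\alpha h)^{e-l}$, and use \eqref{eq:nilp}. We obtain
\begin{equation}\label{eq:telescope}
-(\alpha h)^{e+1}z_{\xi_i}=\sum_{l=0}^e\eta_i^l(\alpha h)^{e-l}\,Y.
\end{equation}
We sum over $i$. Since $\sum_iz_{\xi_i}=0$, the result is
\[
0=\Bigl(\sum_{l=0}^ec_l\,\alpha^{e-l}\Bigr)h^e\,Y.
\]
The coefficient is positive, and $h^e$ is injective on $\IH^3(T)$ because $e+3\le k$. This proves the claim. Now \eqref{eq:telescope} gives $z_{\xi_i}h^{e+1}=0$, which again contradicts the hard Lefschetz theorem.

So $\alpha=0$. The class $h$ is represented on $\widetilde T$ by a semipositive form that is positive on a dense open set. Hence the vanishing of the integral forces $u_\xi\wedge z_\xi=0$ for orthonormal $u,z$. This expression is bilinear and alternating in $(u,z)$, so it vanishes identically.
\end{proof}

For $\lambda\in W_\Z$, the sections $\lambda$ over varying lines form an irreducible family of rational curves in $\cA$, parameterized by a generically finite cover of $\GG$. Let $Z_\lambda\subset\cA$ be the closure of their union.

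\begin{Cor}\label{cor:curve}
Under the assumptions of Proposition \ref{prop:positivity}, there is $\lambda\in W_\Z$ such that $\iota_\lambda(T)$ is a curve. For any such $\lambda$ we have $\dim Z_\lambda=m+1$.
\end{Cor}

\begin{proof}
Choose $\xi\in M_\sigma$ with $p(\xi)\ne0$. The forms $u_\xi$, for $u\in V^{1,0}$, span a space of dimension $g\ge2$ on which the wedge product vanishes. By the Castelnuovo--de Franchis theorem \cite{Cat}, they are pulled back under a morphism from $\widetilde T$ to a smooth curve $C$. Then $H^1(C)\cap(V\otimes W)$ is a nonzero rational Hodge substructure of $H^1(\widetilde T)$. It is therefore of the form $V\otimes W'$ with $0\ne W'\subset W$. For $0\ne\lambda\in W'\cap W_\Z$, the morphism $\iota_\lambda$ has generic rank one.

Let $r=\dim Z_\lambda-m$. This is the generic rank of the evaluation of $\lambda$ at $b$, when the line moves among all lines in $B$ through $b$. As $(B',b)$ is very general and $W_\Z$ is countable, the rank along $\Lambda$ is $\min(r,k)$. Hence $r=1$.
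\end{proof}

\section{Finite linear groups}\label{sec:groups}

In this section we show that a single element with large fixed space produces a frame.

\begin{Prop}\label{prop:groups}
Let $W$ be a rational vector space and $G\subset\GL(W)$ a finite, absolutely irreducible group. Assume that $G$ contains an element $s$ with $\rk(s-1)=\mu\ge1$.
\begin{enumerate}
\item If $\mu=1$, then $W_\C$ has a frame of the first kind and width at most $8$, or of the second kind and width $1$.
\item In general, $W_\C$ has a frame of width at most $C\mu^2$, for an absolute constant $C$.
\end{enumerate}
\end{Prop}

For part (b) we use two facts about a finite quasisimple group $K$ and a faithful irreducible complex representation $N$ of $K$.
\begin{itemize}
\item There is an absolute $\varepsilon>0$ such that $|\mathrm{tr}(t|N)|\le(1-\varepsilon)\dim N$ for all noncentral $t\in K$, provided that $K/Z(K)$ is not alternating. For groups of Lie type this is due to Gluck \cite{Glu}. By the classification, only finitely many groups remain.
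\item If $K/Z(K)=\mathfrak A_c$ and $c$ is large, then either $K=\mathfrak A_c$ and $N$ is the standard representation of dimension $c-1$, or $\dim N\ge c^2/4$. See \cite{Ras} for $\mathfrak A_c$, and \cite{Sch} for its double cover.
\end{itemize}

\begin{proof}
Write $W_\C=\Ind_{G_1}^GL$ with $d=\dim L$ minimal. This is a frame of the first kind and width $d$, so it suffices to treat the case where $d$ exceeds the asserted bound. The image $\overline G$ of $G_1$ in $\GL(L)$ is primitive. By Clifford's theorem, its normal subgroups act isotypically, and its abelian normal subgroups consist of scalars.

If $s$ moves one of the summands of the induced representation, or acts on one by a nontrivial scalar, then $d\le\mu$. So we may assume that $s$ preserves all summands and, after conjugation, that it is not scalar on $L$.

(a) Let $d\ge9$. Every reflection in $G$ preserves all summands and acts nontrivially on exactly one. Those that act nontrivially on $L$ generate a normal subgroup $K\subset\overline G$. It acts isotypically and contains a reflection, so it is irreducible. Its roots are rational and span $L$. Hence $K$ is an irreducible Weyl group of rank $d\ge9$.

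In types $B$, $C$ and $D$, the sign changes form a characteristic abelian subgroup that is not scalar, which is impossible. So $K=\mathfrak S_{d+1}$, acting by its standard representation $N$. The group $G_1$ acts on $N$ through $\Aut(K)=\mathfrak S_{d+1}$, and $L=N\otimes\Hom_K(N,L)$. This is a frame of the second kind and width $1$.

(b) We use the generalized Fitting subgroup of $\overline G$, see \cite[Section 31]{Asc}. It is the product of the Fitting subgroup $F$ and of the components, and it contains its own centralizer. That centralizer is abelian and normal, so it is scalar. Hence $s$ fails to centralize $F$ or some component. Note that a commutator $[s,x]$ satisfies $\rk([s,x]-1)\le2\mu$.

Assume first that $t=[s,x]\ne1$ for some $x\in F$. The centre of $F$ is scalar. The group $F$ has class at most $2$, since otherwise the second-to-last nontrivial term of its lower central series would be abelian and noncentral. So either $t$ is scalar, or $t$ is conjugate to $\zeta t$ for a scalar $\zeta\ne1$. In both cases its fixed space has dimension at most $d/2$, and $d\le4\mu$.

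Assume now that $s$ does not centralize a component $K$. We claim that $K$ contains a noncentral element $t$ with $\rk(t-1)\le4\mu$. If $s$ normalizes $K$, some $[s,x]$ with $x\in K$ is noncentral, because $K$ is perfect. Otherwise $sKs^{-1}$ commutes with $K$, and we take $t=[[s,x],y]=[x^{-1},y]$ for suitable $x,y\in K$.

The product of the components is normal and is a central product. So $K$ acts isotypically: $L=N\otimes M$, with $N$ faithful and irreducible. With $\delta=\rk(t-1|N)\ge1$, we have
\[
\delta\cdot\dim M\le4\mu.
\]
If $K/Z(K)$ is not alternating, then $\dim N-2\delta\le|\mathrm{tr}(t|N)|\le(1-\varepsilon)\dim N$. This gives $d\le8\mu/\varepsilon$.

Finally, let $K/Z(K)=\mathfrak A_c$. If $c$ is bounded then $d=O(\mu)$, so let $c$ be large. The commutator of $t$ with a suitable $3$-cycle is a nontrivial element of a copy of $\mathfrak A_6$. Hence a bounded number of conjugates of $t$ generate a subgroup of $\mathfrak A_c$ containing a $3$-cycle. It follows that $O(c)$ conjugates of $t$ generate $K$, and so $\dim N=O(c\delta)$.

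If $N$ is not the standard representation, we get $c=O(\delta)$ and $d=O(\mu^2)$. If $N$ is standard and $c-1\le4\mu$, then $d\le16\mu^2$. In the remaining case $\dim M<c-1$. Any other component acts faithfully on $M$, so it is not isomorphic to $\mathfrak A_c$. Hence $K$ is normal in $\overline G$. As in (a), $G_1$ acts on $N$ through $\Aut(K)=\mathfrak S_c$, and $L=N\otimes\Hom_K(N,L)$. This is a frame of the second kind and width at most $4\mu$.
\end{proof}

\section{Surfaces and quadrics via adjunction}\label{sec:reconstruction}

In this section we identify the families of curves produced by Corollary \ref{cor:curve}, and then prove Theorems \ref{thm:main} and \ref{thm:ordinary}.

\begin{Prop}\label{prop:adjunction}
Assume that $\dim Z_\lambda=m+1$. Then $A$ is of type \textup{(S)} or \textup{(Q)}, with $\Gamma$ the normalization of the generic fiber of $Z_\lambda\to B$.
\end{Prop}

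\begin{proof}
Let $Z$ be any smooth projective model of $Z_\lambda$ with a morphism $\rho\colon Z\to B$, and let $H=\rho^*\OO(1)$. The sections $\lambda$ give an irreducible covering family of rational curves $R\subset Z$, of dimension $2m-2$. The general member maps isomorphically onto a general line.

We will use twice the following consequence of Bertini's theorem: a generically finite dominant map from an irreducible variety to a projective space is birational, if it has a section over a general line. Applied to the Stein factorization of $\rho$, it shows that the general fiber $\Gamma_x$ of $\rho$ is a connected curve. The curve $\Gamma$ maps nonconstantly to $A$, which is geometrically simple. So $A$ is an isogeny factor of the Jacobian of $\Gamma$.

\smallskip\noindent
{\bf Step 1:} $(K_Z+mH).R=0$.
A very general $R$ is free, so its deformation space has dimension $-K_Z.R+m-2$. Each small deformation has $H$-degree one, and so is a section of $\cA$ over a line. Over a general line there are only countably many sections. Hence the deformation space has dimension $2m-2$, and $-K_Z.R=m$.

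\smallskip\noindent
{\bf Step 2:} \emph{The image of $H^0(Z,K_Z+mH)\to H^0(\Gamma_x,K_{\Gamma_x})$ has dimension at least $g$.}
Let $Z_i$ be the preimage of a general linear subspace of dimension $i$, chosen in a flag. For $i\ge2$, consider
\[
0\to\OO(K_{Z_i}+(i-1)H)\to\OO(K_{Z_i}+iH)\to\OO(K_{Z_{i-1}}+(i-1)H)\to0.
\]
Since $H$ is base point free and $i-1\ge1$, the first map is injective on $H^1$ by Koll\'ar's injectivity theorem \cite[Theorem 2.2]{Kol}. So the second map is surjective on $H^0$.

On the surface $Z_1$, the cokernel of $H^0(K_{Z_1}+H)\to H^0(K_{\Gamma_x})$ has dimension at most $q(Z_1)$. This irregularity is the dimension of the constant part of the Jacobian of $Z_1\to\P^1$. As $A$ has no constant part over a general line, $q(Z_1)\le g(\Gamma_x)-g$. This proves Step 2.

\smallskip\noindent
{\bf Step 3:} \emph{The quotient by the curves $R$.}
The rational functions on $Z$ that are constant on the general $R$ form a subfield, which is algebraically closed in $\C(Z)$. Let $S$ be a smooth projective model of it. After changing the model $Z$, we have a morphism $\tau\colon Z\to S$ with connected general fiber $F$.

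By Step 1, the ratio of two sections of $K_Z+mH$ lies in $\C(S)$. By Step 2 and $g\ge2$, we get $\dim S\ge1$.

The curves $R$ in $F$ give a covering family of lines in $\rho(F)$, of dimension $2m-2-\dim S$. A covering family of lines on a variety of dimension $n$ has dimension at most $2n-2$, with equality only for a linear space. Since $\dim F=m+1-\dim S$, there are two cases.

\smallskip\noindent
{\bf Case 1:} $\dim S=2$, \emph{and $\rho(F)$ is a hyperplane.}
The map $F\to\rho(F)$ is generically finite and has a section over a general line, so it is birational. Sending $F$ to $\rho(F)$ defines a rational map $\nu\colon S\dashrightarrow B^\vee$, which we may assume to be a morphism. Then $(\tau,\rho)$ maps $Z$ birationally onto the universal hyperplane section of $S$. A general line lies in some $\rho(F)$, so $\nu(S)$ meets a general subspace of codimension two, and is a surface. This is type (S).

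\smallskip\noindent
{\bf Case 2:} $\dim S=1$, \emph{and $F\to B$ is generically finite, of some degree $d$.}
We claim that $h^0(F,K_F+mH)\le1$. Otherwise $\tau_*\OO(K_Z+mH)$ has rank at least two. The ratio of two independent rational sections of this sheaf is constant on the general $R$, by Step 1, but not on $F$. This contradicts the definition of $S$.

Let $C\subset F$ be the preimage of a general line. As $H$ is big and nef on $F$, the Kawamata--Viehweg vanishing theorem shows that $H^0(F,K_F+mH)\to H^0(C,K_C+H)$ is surjective. Hence
\[
g(C)-1+d\le1.
\]
If $d=1$, then $Z$ is birational to $S\times B$ over $B$. So $\Gamma$ is constant, which contradicts big monodromy. Therefore $d=2$ and $g(C)=0$. By the Riemann--Hurwitz formula, the double cover of $B$ defined by $F$ is branched along a quadric.

Thus $\C(Z)$ is a quadratic extension of $\C(S\times B)$, whose branch divisor in $\P^m_{\C(S)}$ has degree two. It is obtained by adjoining a square root of $Q(b)/b_0^2$, for a quadratic form $Q$ over $\C(S)$. The Jacobian of $S$ is constant, so $A$ is a factor of the Prym variety. This is type (Q).
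\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $n(1)=11$, and $n(\mu)=\lceil C\mu^2\rceil+4$ for $\mu>1$, with $C$ as in Proposition \ref{prop:groups}. Take $k=n(\mu(A))-1$.

Assume that $A$ jumps on lines. By Proposition \ref{prop:Radon}, $G$ contains an element $s$ with $\rk(s-1)=\mu(A)$. Proposition \ref{prop:groups} provides a frame to which Proposition \ref{prop:positivity} applies. Corollary \ref{cor:curve} and Proposition \ref{prop:adjunction} then show that $A$ is of type (S) or (Q).

Conversely, assume that $A$ is of one of these types, and let $Z\to B$ be a model of $\Gamma$. We claim that $Z$ is covered by an irreducible family of sections over lines that dominates $\GG$. In type (S), these sections are the base points of pencils.

In type (Q), we take the lifts of the lines on which $Q_s$ is degenerate, for $s\in S$. If they do not dominate $\GG$, then this hypersurface of lines is independent of $s$. In that case the $Q_s$ are all proportional, or they have rank two and a common vertex. Then $A$ is isotrivial, or pulled back from $\P^1$ by a linear projection, contrary to our assumptions. Forms of rank one also give an isotrivial $A$. This proves the claim.

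A multiple of the Abel--Jacobi map gives a rational map $Z\dashrightarrow\cA$ over $B$, with image of dimension $m+1$. If $A$ did not jump, every section over a very general line would have a multiple in the countable group $A(\C(B))$. A very general point of $Z$ would then map into a countable union of subvarieties of dimension $m$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ordinary}]
Take $k=10$. By Proposition \ref{prop:Radon}, $G$ is an irreducible Weyl group. Suppose that its rank is at most $8$. Then $W_\C$ itself is a frame of the first kind, with a single index $\sigma$. The classes $\eta_\sigma(u)$ and $\eta_\sigma(z)$ are $G$-invariant, so they are positive multiples of $h$. This contradicts Proposition \ref{prop:positivity}.

Hence $G$ is of classical type, and the standard coordinates give a frame of width $1$. Let $\lambda\in W_\Z$ be a nonzero multiple of the projection of the first coordinate vector. By Proposition \ref{prop:positivity}, $\iota_\lambda(T)$ is a curve. So Corollary \ref{cor:curve} and Proposition \ref{prop:adjunction} apply to $\lambda$, and $H^1(\Gamma_b)$ embeds into $\IH^1(T)$.

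In type $A$, the image is invariant under the stabilizer of $\lambda$. The corresponding induced representation is $\Q\oplus W$. Since $H^1(\Lambda)=0$, the space $H^1(\Gamma_b)$ embeds into $\IH^1(\Lambda,\WW)$.

In the other types, $-\lambda$ is conjugate to $\lambda$, so that $-1$ preserves $Z_\lambda$ and induces an involution of $\Gamma$. The sign character of the stabilizer of $\{\pm\lambda\}$ induces $W$. So the anti-invariant part $H^1(\Gamma_b)^-$ embeds into $\IH^1(\Lambda,\WW)$.

In both cases, \eqref{eq:blowup} with $l=0$ shows that the complement of $V$ embeds into $\IH^2(B',\VV)(1)$, which does not depend on $b$. Since $b$ is very general, the complementary variation has finite monodromy on $B'$. By Zariski's theorem it has finite monodromy on $B$, and so it is isotrivial.
\end{proof}

\section{Calabi--Yau manifolds and examples}\label{sec:CY}

In this section we give a numerical condition that forces a jump, and verify it for Calabi--Yau manifolds.

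\subsection*{Minimal height}
For a general line $\ell$, let $E$ be the bundle of invariant one-forms on the N\'eron model of $A$ over $\ell$. We call $\deg E$ the \emph{height} of $A$.

The dual $E^\vee$ is the graded piece $\mathrm{gr}_F^0$ of Deligne's canonical extension of $\VV|_{\ell\cap U}$. This is standard in the semistable case. In general, both sides are obtained from that case by taking Galois invariants \cite{Edi}. By \cite{Zuc} we therefore have
\begin{equation}\label{eq:Zucker}
\mathrm{gr}^0_FH^i(\ell,j_*\VV)=H^i(\ell,E^\vee).
\end{equation}
For $i=0$ the left side vanishes. So $E$ is a sum of line bundles of positive degree, and the height is at least $g$.

\begin{Cor}\label{cor:height}
Under the assumptions of Theorem \ref{thm:main}, if $A$ has height $g$, then it is of type \textup{(S)} or \textup{(Q)}.
\end{Cor}

\begin{proof}
We have $E\cong\OO(1)^{\oplus g}$. By \eqref{eq:Zucker}, all classes in $H^1(\ell,j_*\VV)$ are of type $(1,1)$. Hence $\cM_\Q=\HH$. Since $\WW\ne0$ by Proposition \ref{prop:Radon}, Proposition \ref{prop:jump} shows that $A$ jumps on lines.
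\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CY}]
We first show that $A$ varies in $m$ directions. The generic fiber of $f$ is a torsor under $A$. A multisection gives a generically finite map $X\dashrightarrow\cA$, which is fiberwise a quotient by translations. The volume form of $X$ is invariant under translations, so it descends to a rational top form on $\cA$. This form is square integrable, and hence holomorphic on any smooth projective model. Thus $\cA$ is not uniruled.

Next we compute the height. For a general line $\ell$, the variety $X_\ell=f^{-1}(\ell)$ is smooth, and
\[
\omega_{X_\ell/\ell}\cong f^*\OO_\ell(m+1).
\]
Every fiber of $X_\ell\to\ell$ has a reduced component, so the torsor is trivial \'etale locally on $\ell$. Since $X_\ell$ is regular and proper over $\ell$, the smooth locus of $X_\ell\to\ell$ is locally a weak N\'eron model of $A$. A local generator of $f_*\omega_{X_\ell/\ell}$ has order zero along every component of the special fiber of this model. By the construction of the N\'eron model from the components of minimal order \cite[4.3]{BLR}, it generates $\det E$.

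So the height is $m+1$. As the height is at least $g>m$, we have $g=m+1$, and Corollary \ref{cor:height} applies.
\end{proof}

\subsection*{Examples}

\begin{Ex}\label{ex:Q}
Let $11\le m\le2g-1$, and let $q_0,\dots,q_{2g+2}$ be general quadratic forms on $\C^{m+1}$. Let $A$ be the Jacobian of
\[
y^2=Q_t(b):=\sum_iq_i(b)\,t^i.
\]
A general line in $B$ maps to a general conic in the space of binary forms, so $A$ has big monodromy. Its period map has rank $m$, and $\mu(A)=1$. It is of type (Q).

It is not of type (S). Indeed, in type (S) the tangent hyperplane to $\Delta$ at a general point is the image under $\nu$ of a singular point of the corresponding curve. So the dual of each component of $\Delta$ lies in the surface $\nu(S)$. Here, $\Delta$ is swept out by the varieties $\{Q_t=\partial_tQ_t=0\}$, of dimension $m-2$. Along each of them, the Gauss map of $\Delta$ is the injective map $b\mapsto Q_t(b,-)$. Hence the dual of $\Delta$ has dimension at least $m-2$.
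\end{Ex}

\begin{Ex}\label{ex:cubic}
Let $A$ be the intermediate Jacobian of the generic hyperplane section of a general cubic fourfold, as in \cite{LSV}. It has big monodromy, varies in $5$ directions, and has $\mu(A)=1$. A line in $B=\P^5$ corresponds to a cubic surface, and the $27$ lines on this surface give a jump, with $G$ the Weyl group of $E_6$.

The function $\lambda\mapsto\int_T u_\lambda z_\lambda\overline{u_\lambda z_\lambda}\,h^2$ is a $G$-invariant quartic on $W_{\mathbb R}$, so it is a multiple of $|\lambda|^4$. It is nonzero, because the lines on a cubic threefold sweep out a surface in its intermediate Jacobian. Hence no $\iota_\lambda(T)$ is a curve. In types (S) and (Q) there is such a $\lambda$, by the last part of the proof of Theorem \ref{thm:main}. So $A$ is of neither type, and the optimal value of $n(1)$ lies between $6$ and $11$.
\end{Ex}

\end{document}
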